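\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\J}{\mathbf J}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\wT}{\widehat T}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spand}{span}
\DeclareMathOperator*{\Lim}{Lim}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
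\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\sffamily Nonlinear monotone operators of dense type\\
on non-reflexive Banach spaces:\\ the Lipschitz case is decided by the linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the Banach spaces on which every monotone operator that is
Lipschitz on bounded sets is of Gossez's dense type (D). They are exactly the
spaces on which this holds for continuous \emph{linear} monotone operators, and
exactly those on which Lipschitz monotone variational inequalities over bounded
convex sets always have approximate solutions. A minimax theorem without
compactness follows: the minimax equality holds on all bounded convex sets for
all convex--concave functions on $X\times Y$ whose derivative is Lipschitz on
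bounded sets if and only if every linear operator from $X$ to $Y^*$ is weakly
compact. On $C^*$-algebras, and on Banach lattices with no complemented copy of
$\ell^1$, uniform continuity on bounded sets already implies type (D). These
hypotheses cannot be relaxed. On the James space, Lipschitz cannot be replaced by
log-Lipschitz, and continuity alone suffices only on reflexive spaces.
\end{abstract}

\section{Preliminaries}

In what follows $X$ is a real Banach space, viewed inside its bidual $X^{**}$,
and $B_X$ is its closed unit ball. The symbol $\scal{\cdot}{\cdot}$ denotes the
pairing between a space and its dual. A set-valued operator
$A\colon X\rightrightarrows X^*$ with graph $\gra A$ is \emph{monotone} if
$\scal{x-y}{x^*-y^*}\ge0$ for any two points $(x,x^*)$ and $(y,y^*)$ of
$\gra A$. It is \emph{maximally monotone} if, in addition, no larger graph is
monotone. Continuous monotone maps $T\colon X\to X^*$ are maximally monotone.

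\begin{definition}
Suppose that $A\colon X\rightrightarrows X^*$ is maximally monotone, and put
\[
\nu_A(x^{**},x^*):=\inf_{(a,a^*)\in\gra A}\scal{a-x^{**}}{a^*-x^*},
\qquad (x^{**},x^*)\in X^{**}\times X^*.
\]
\begin{enumerate}
\item $A$ is of \emph{type (D)} \cite{Gossez71,Phelps} if each pair at which
$\nu_A\ge0$ is the weak$^*\times$norm limit of a bounded net from $\gra A$.
\item $A$ is of \emph{type (NI)} \cite{Simons96} if $\nu_A\le0$ everywhere.
\end{enumerate}
\end{definition}

The two notions agree (Fact~\ref{f:NI}). They single out the operators for which
the main theorems of the reflexive theory survive, at least in approximate form.
Subdifferentials are of type (D). Gossez \cite{Gossez72} found a continuous
skew linear operator on $\ell^1$ that is not. Further examples were given by
Bueno and Svaiter \cite{BuSv} on $c_0$, and by Bauschke, Borwein, Wang and Yao
\cite{BBWY} on every space containing $c_0$, $\ell^1$, the James space $\J$ or
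$\J^*$. Recently Yang \cite{Yang} disproved Rockafellar's sum conjecture on
spaces containing $c_0$ or $\ell^1$; see also Bo\c t \cite{Bot}. So no general
theory is available on these spaces, and one needs verifiable conditions that
force type (D).

For continuous linear operators such a condition is known. The adjoint of a
continuous linear $A\colon X\to X^*$ is the map $A^*\colon X^{**}\to X^*$ given
by $\scal{x}{A^*x^{**}}=\scal{x^{**}}{Ax}$.

\begin{definition}[Bauschke and Borwein \cite{BB}]
$X$ is a \emph{conjugate monotone space} if $\scal{x^{**}}{A^*x^{**}}\ge0$ for
each continuous linear monotone $A\colon X\to X^*$ and each $x^{**}\in X^{**}$.
\end{definition}

These are the spaces on which all continuous linear monotone operators are of
type (D). They include $c_0$ and $C[0,1]$. Thus, as is stressed in
\cite[Remark~4.3]{BBWY}, a linear counterexample on either space has to be
discontinuous. This suggests the following question.
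\begin{quote}\emph{How regular can a nonlinear monotone operator on $X$ be
without being of type (D)? In particular, on which spaces are all Lipschitz
monotone operators of type (D)?}\end{quote}
To our knowledge this was open even for $c_0$. Nonlinear operators have been
shown to be of type (D) by means of structure, such as being a subdifferential,
or by means of compactness. We assume neither.

\subsection{More notation and an outline}

A linear $A\colon X\to X^*$ is \emph{skew} if $\scal{x}{Ax}=0$ for all $x$. It is
\emph{symmetric on} a subspace $E$ if $\scal{u}{Av}=\scal{v}{Au}$ for all
$u,v\in E$. For nonempty $C\subseteq X$ and $r>0$ put
$C_r:=\{x\mid\dist(x,C)<r\}$. If $T$ maps a set containing $C$ into $X^*$, put
\[
\gap(T,C):=\inf_{x\in C}\ \sup_{y\in C}\ \scal{x-y}{Tx}\ \ge0 .
\]
The gap vanishes exactly when the variational inequality for $T$ on $C$ can be
solved to any accuracy. A subspace $E$ is \emph{conservative} for a continuous
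map $T$, defined on an open set, if $\oint\scal{dx}{Tx}=0$ along each closed
polygon that lies in this set and in a translate of $E$. For a real sequence $a$
and $1\le p<\infty$ put
\[
V_p(a):=\sup_{n_0<\dots<n_k}\Big(\sum_{i=1}^k|a_{n_i}-a_{n_{i-1}}|^p\Big)^{1/p}.
\]
For $p>1$, the space $\J_p$ consists of the $a\in c_0$ with $\|a\|:=V_p(a)<\infty$,
and $\J=\J_2$.

Section~\ref{s:aux} lists the known results that we use. Section~\ref{s:main}
contains the main result, Theorem~\ref{t:Lip}: all monotone operators on $X$ that
are Lipschitz on bounded sets are of type (D) if and only if $X$ is a conjugate
monotone space. We then treat uniformly continuous operators
(Theorem~\ref{t:UC}) and continuous operators (Theorem~\ref{t:cont}). In
Section~\ref{s:app} we derive range and minimax theorems, and find the critical
H\"older exponent of $\J_p$ for $p\ge2$.

Several ideas are borrowed. In finite dimensions, stationary points of a gap
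function are known to solve the variational inequality under monotonicity
assumptions \cite{Fuk,MD}. Our proof of Theorem~\ref{t:Lip} shows that in a
general Banach space the only obstruction to that argument is a non-monotone
adjoint. Smoothing along countably many directions is standard
\cite[Chapter~6]{BL}. Lemma~\ref{l:inter} adapts Kalton's interlacing argument
\cite{Kalton}. The construction in Lemma~\ref{l:array} for $C^*$-algebras comes
from Pedersen's up-down theorem \cite[Section~2.4]{Ped}.

\section{Auxiliary results}\label{s:aux}

\begin{fact}[Simons; Marques Alves and Svaiter]\label{f:NI}
\emph{(See \cite{Simons96} and \cite[Theorem~4.4]{MS}.)}
Types (D) and (NI) coincide. Hence a continuous monotone $T\colon X\to X^*$ fails
to be of type (D) if and only if there are $x^{**}\in X^{**}$, $x^*\in X^*$ and
$\varepsilon>0$ with
\begin{equation}\label{e:notD}
\scal{x-x^{**}}{Tx-x^*}\ge\varepsilon,\qquad\forall x\in X.
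\end{equation}
\end{fact}

\begin{fact}[Bauschke and Borwein]\label{f:BB}
\emph{(See \cite{BB}.)} A continuous linear monotone $A\colon X\to X^*$ is of
type (D) if and only if $A^*$ is monotone.
\end{fact}

The next lemma also goes back to \cite{BB}. We include its short proof.

\begin{lemma}\label{l:wc}
Let $A\colon X\to X^*$ be continuous, linear and monotone.
\begin{enumerate}
\item\label{wc1} If $A$ is weakly compact, then $A^*$ is monotone.
\item\label{wc2} If $A$ is symmetric, then $A$ is weakly compact.
\end{enumerate}
Moreover, $X$ is a conjugate monotone space if and only if every continuous skew
linear operator from $X$ to $X^*$ is weakly compact.
\end{lemma}
\begin{proof}
\ref{wc1}: Let a bounded net $(x_\alpha)$ converge weak$^*$ to $x^{**}$. Then
$Ax_\alpha\to A^{**}x^{**}\in X^*$ weakly. After passing to convex combinations
of tails, this convergence is in norm. So
$0\le\scal{x_\alpha}{Ax_\alpha}\to\scal{x^{**}}{A^{**}x^{**}}
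=\scal{x^{**}}{A^*x^{**}}$.

\ref{wc2}: $A$ factors through the Hilbert space generated by the semi-inner
product $\scal{x}{Ay}$.

For the last assertion, write $A$ as the sum of its symmetric and skew parts.
Then \ref{wc1} and \ref{wc2} give the ``if'' part. Conversely, let $S$ be skew on
a conjugate monotone space. Both $S^*$ and $-S^*$ are monotone, so polarization
gives $\scal{x^{**}}{S^*y^{**}}=-\scal{y^{**}}{S^*x^{**}}$. Thus
$S^{**}x^{**}=-S^*x^{**}\in X^*$, and $S$ is weakly compact.
\end{proof}

\begin{fact}[Ekeland]\label{f:Ek}
\emph{(See \cite{Ekeland}.)} Let $g$ be continuous and bounded below on a nonempty
closed set $C\subseteq X$, and let $\delta>0$. Then some $x\in C$ satisfies
$g(u)\ge g(x)-\delta\|u-x\|$ for all $u\in C$.
\end{fact}

\begin{fact}[Fan]\label{f:Fan}
\emph{(See \cite{Fan}.)} Let $C$ be convex and $M$ be compact and convex, both
nonempty. Let $\Phi\colon C\times M\to\RR$ be affine in each variable and
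continuous in the second. Then
$\max_{y\in M}\inf_{u\in C}\Phi(u,y)=\inf_{u\in C}\max_{y\in M}\Phi(u,y)$.
\end{fact}

\begin{fact}[James; Grothendieck]\label{f:James}
\emph{(See \cite{James,Groth}.)}
\begin{enumerate}
\item\label{J1} If $X$ is not reflexive, there are bounded sequences $(u_m)$ in
$X$ and $(u_n^*)$ in $X^*$ such that $\scal{u_m}{u_n^*}$ equals $1$ for $n\le m$
and $0$ for $n>m$.
\item\label{J2} If a continuous linear $S\colon X\to Y^*$ is not weakly compact,
there are bounded sequences $(x_n)$ in $X$ and $(y_m)$ in $Y$ such that the two
iterated limits of $\scal{y_m}{Sx_n}$ exist and differ.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:lat}
\emph{(See \cite[Sections~2.3 and~2.4]{MN}.)} A Banach lattice $X$ has no
complemented copy of $\ell^1$ if and only if it has no sublattice that is lattice
isomorphic to $\ell^1$, if and only if all order intervals of $X^*$ are weakly
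compact. In particular, this property passes to closed sublattices.
\end{fact}

The remaining facts are needed only in Section~\ref{s:app}.

\begin{fact}\label{f:sum}
\emph{(See \cite{Gossez71,Phelps} and \cite{VZ,Simons19}.)}
Subdifferentials of proper lower semicontinuous convex functions are of type (D).
If $A$ and $B$ are maximally monotone of type (D) and $\dom A=X$, then so is
$A+B$. A coercive maximally monotone operator of type (D) has dense range.
\end{fact}

\begin{fact}[Pisier]\label{f:Pis}
\emph{(See \cite{Pis80,Pis88}.)} If $X$ has the approximation property and $X^*$
has cotype $2$, then every continuous linear operator from $X$ to $X^*$ factors
through a Hilbert space. The space $\J^*$ has cotype $2$.
\end{fact}

\begin{fact}[Young]\label{f:Young}
\emph{(See \cite{Young}.)} If $s:=1/p+1/q>1$, then for all real sequences $a,b$
and all $N$,
\[
\Big|\sum_{n=2}^N(a_n-a_1)(b_n-b_{n-1})\Big|\le\big(1+\zeta(s)\big)V_p(a)V_q(b),
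\]
where $\zeta$ is the Riemann zeta function.
\end{fact}

\section{Main results}\label{s:main}

\subsection{The Lipschitz case}

A Lipschitz map into $X^*$ need not be differentiable anywhere. Weak$^*$ limits
of difference quotients are not an adequate substitute here, because we must test
them against elements of $X^{**}$. The first two lemmas supply derivatives that
exist in norm along a separable subspace and extend to all of $X$.

In both lemmas $C\subseteq X$ is nonempty and convex, and $T\colon C_r\to X^*$ is
monotone and $L$-Lipschitz. Fix a smooth probability density $\rho$ on $\RR$ with
support in $[-1,1]$, and let $P$ be the product measure on $[-1,1]^\NN$ whose
factors have density $\rho$. Let $(v_k)$ be a sequence in $B_X$ with closed
linear span $Y$, and let $\delta_k>0$ satisfy $\delta:=\sum_k\delta_k<r$. The
\emph{smoothing of $T$ along $(v_k)$ with widths $(\delta_k)$} is the Bochner
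integral
\[
\wT x:=\int T\Big(x+\sum_k\delta_ks_kv_k\Big)\,dP(s),\qquad x\in C_{r-\delta}.
\]
It is monotone and $L$-Lipschitz, and $\|\wT x-Tx\|\le L\delta$.

\begin{lemma}\label{l:smooth}
For $x\in C_{r-\delta}$ and $v\in Y$, the limit
$\wT'(x)v:=\lim_{t\to0}t^{-1}\big(\wT(x+tv)-\wT x\big)$ exists in norm. It is
linear in $v$ and norm continuous in $x$. Moreover,
\[
\|\wT'(x)v\|\le L\|v\|\quad\text{and}\quad\scal{v}{\wT'(x)v}\ge0 .
\]
If $E$ is conservative for $T$, then $\wT'(x)$ is symmetric on $E\cap Y$.
\end{lemma}
\begin{proof}
Fix $k$, and let $H$ be obtained from $T$ by integrating over all variables
except $s_k$. For small $t$,
\[
\wT(x+tv_k)=\int H(x+\delta_ksv_k)\,\rho(s-t/\delta_k)\,ds .
\]
Hence $\wT'(x)v_k=-\delta_k^{-1}\int H(x+\delta_ksv_k)\rho'(s)\,ds$, which is
norm continuous in $x$. So $(t_1,\dots,t_n)\mapsto\wT(x+\sum_{k\le n}t_kv_k)$ is
of class $C^1$ near $0$. This gives existence, linearity and continuity for
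$v\in\spand\{v_k\}$. The difference quotients are $L$-Lipschitz in $v$, so these
properties extend to $Y$. The two inequalities hold for the difference quotients,
hence for their limit.

By Fubini's theorem, a subspace $E$ that is conservative for $T$ is conservative
for $\wT$. For $u,v\in E\cap Y$, the planar vector field
\[
(s,t)\mapsto\big(\scal{u}{\wT(x+su+tv)},\ \scal{v}{\wT(x+su+tv)}\big)
\]
is then of class $C^1$ and has no circulation. Its curl at the origin vanishes,
which is the required symmetry.
\end{proof}

\begin{lemma}\label{l:ext}
For each $x\in C$ there is a linear monotone $A\colon X\to X^*$ with $\|A\|\le L$
and $A|_Y=\wT'(x)$. It is symmetric on each subspace that is conservative for $T$.
\end{lemma}
\begin{proof}
We may assume that $X\neq\{0\}$. Put $\eta:=(r-\delta)/2$. For a finite set
$F=\{u_1,\dots,u_n\}\subseteq B_X$, let $T_F$ be the smoothing of $T$ along
$u_1,\dots,u_n,v_1,v_2,\dots$, where each $u_i$ has width $\eta/n^2$ and $v_k$
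has width $\delta_k$. By Lemma~\ref{l:smooth}, $A_F:=T_F'(x)$ is linear and
monotone on $Y+\spand F$, and its norm is at most $L$.

Now $T_F$ is an average of translates of $\wT$ by vectors of norm at most
$\eta/n$. For $v\in Y$, dominated convergence shows that $A_Fv$ is the
corresponding average of the values $\wT'(\cdot)v$. By continuity,
$A_Fv\to\wT'(x)v$ in norm as $n\to\infty$.

Take an ultrafilter on the finite subsets of $B_X$ that refines the filter of
inclusion tails, and let $Av$ be the weak$^*$ limit of $A_Fv$ along it. Every
$v\in X$ eventually lies in the domain of $A_F$. Linearity, the norm bound,
monotonicity and the symmetry from Lemma~\ref{l:smooth} all pass to this limit.
\end{proof}

The next theorem converts the failure of a nonlinear problem into a failure of
monotonicity for one linear operator, with essentially no loss in the constant.

\begin{theorem}[Linearization]\label{t:lin}
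Let $C\subseteq X$ be nonempty, bounded, closed and convex, and let
$T\colon C_r\to X^*$ be monotone and $L$-Lipschitz. For each $\varepsilon>0$
there are a linear monotone $A\colon X\to X^*$ and a point $z^{**}\in X^{**}$ with
$\|A\|\le L$, $\|z^{**}\|\le\diam C$ and
\begin{equation}\label{e:lin}
\scal{z^{**}}{A^*z^{**}}\le-\gap(T,C)+\varepsilon .
\end{equation}
The operator $A$ is symmetric on each subspace that is conservative for $T$.
\end{theorem}
\begin{proof}
Put $\gamma:=\gap(T,C)$ and $d:=\diam C$. Choose $\delta\in\left]0,r\right[$ with
$(L+1)\delta d\le\varepsilon$.

\emph{Step 1: a separable subset with no smaller gap.} Choose nonempty countable
sets $Q_1\subseteq Q_2\subseteq\dots\subseteq C$ as follows. The set $Q_{n+1}$
contains all rational convex combinations of $Q_n$. For each $x\in Q_n$ and
$j\in\NN$, it also contains a point $y$ with $\scal{x-y}{Tx}>\gamma-1/j$. The
closure $K$ of $\bigcup_nQ_n$ is convex and separable. The function
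$x\mapsto\sup_{y\in K}\scal{x-y}{Tx}$ is continuous, so it is at least $\gamma$
on $K$.

Let $Y$ be the closed linear span of $K$. Let $\wT$ be the smoothing of $T$ along
a dense sequence of $B_Y$, with widths of sum $\delta$. Write $K^{**}$ for the
weak$^*$ closure of $K$ in $X^{**}$. Then
\begin{equation}\label{e:g}
g(x):=\max_{y^{**}\in K^{**}}\scal{x-y^{**}}{\wT x}\ge\gamma-L\delta d,
\qquad\forall x\in K.
\end{equation}

\emph{Step 2: an almost stationary point.} The function $g$ is continuous. By
Fact~\ref{f:Ek}, fix $x\in K$ with $g(u)\ge g(x)-\delta\|u-x\|$ for all $u\in K$.
Let $A$ be given by Lemma~\ref{l:ext} at this point. Let $M$ be the set on which
the maximum defining $g(x)$ is attained. It is nonempty, convex and weak$^*$
compact. For $u\in K$ and $y^{**}\in M$ put
\[
\Phi(u,y^{**}):=\scal{u-x}{\wT x}+\scal{x-y^{**}}{A(u-x)} .
\]
We claim that
\begin{equation}\label{e:claim}
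\max_{y^{**}\in M}\Phi(u,y^{**})\ge-\delta d,\qquad\forall u\in K.
\end{equation}
For $0<t<1$ put $x_t:=x+t(u-x)$, and let $y_t^{**}\in K^{**}$ attain the maximum
defining $g(x_t)$. Since $g(x)\ge\scal{x-y_t^{**}}{\wT x}$,
\[
-\delta d\le\frac{g(x_t)-g(x)}{t}
\le\scal{u-x}{\wT x_t}+\Big\langle x-y_t^{**},\frac{\wT x_t-\wT x}{t}\Big\rangle .
\]
Let $y^{**}$ be a weak$^*$ cluster point of $y_t^{**}$ as $t\downarrow0$. We have
$\wT x_t\to\wT x$ in norm and $g(x_t)\to g(x)$, so $y^{**}\in M$. Since
$u-x\in Y$, the last difference quotient converges \emph{in norm} to $A(u-x)$.
Hence $\Phi(u,y^{**})\ge-\delta d$, which proves \eqref{e:claim}.

\emph{Step 3: passage to the bidual.} By \eqref{e:claim} and Fact~\ref{f:Fan},
a single $y^{**}\in M$ satisfies $\Phi(u,y^{**})\ge-\delta d$ for all $u\in K$.
Put $z^{**}:=y^{**}-x$. Then $\|z^{**}\|\le d$, and
\[
\scal{u-x}{\wT x-A^*z^{**}}\ge-\delta d,\qquad\forall u\in K.
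\]
The functional $\wT x-A^*z^{**}$ belongs to $X^*$, so we may let $u$ converge
weak$^*$ to $y^{**}$. As $y^{**}\in M$, we have $\scal{z^{**}}{\wT x}=-g(x)$.
Together with \eqref{e:g}, this yields
\[
\scal{z^{**}}{A^*z^{**}}\le-g(x)+\delta d\le-\gamma+(L+1)\delta d ,
\]
and \eqref{e:lin} follows.
\end{proof}

\begin{theorem}[Lipschitz operators]\label{t:Lip}
For any Banach space $X$, the following are equivalent.
\begin{enumerate}
\item\label{L1} $X$ is a conjugate monotone space.
\item\label{L2} Every continuous skew linear operator from $X$ to $X^*$ is weakly
compact.
\item\label{L3} $\gap(T,C)=0$ whenever $C\subseteq X$ is nonempty, bounded, closed
and convex, and $T\colon C_r\to X^*$ is monotone and Lipschitz for some $r>0$.
\item\label{L4} Every monotone $T\colon X\to X^*$ that is Lipschitz on bounded sets
is of type (D).
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{L1}$\Leftrightarrow$\ref{L2}: This is Lemma~\ref{l:wc}.

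\ref{L1}$\Rightarrow$\ref{L3}: The left side of \eqref{e:lin} is nonnegative, and
$\varepsilon>0$ is arbitrary.

\ref{L3}$\Rightarrow$\ref{L4}: Suppose that \eqref{e:notD} holds, and put
$C:=\|x^{**}\|B_X$. By Goldstine's theorem,
\[
\sup_{y\in C}\scal{x-y}{Tx-x^*}\ge\scal{x-x^{**}}{Tx-x^*}\ge\varepsilon,
\qquad\forall x\in C.
\]
So $\gap(T-x^*,C)>0$, contrary to \ref{L3}. Now use Fact~\ref{f:NI}.

\ref{L4}$\Rightarrow$\ref{L1}: Apply \ref{L4} to linear operators and use
Fact~\ref{f:BB}.
\end{proof}

\subsection{The uniformly continuous case}

Derivatives are of no use here. We approximate $x^{**}$ instead by averages that
barely move when their indices are interlaced. For a finite or infinite sequence
$w=(w_l)$ in a Banach space, put
\[
\alt_k(w):=\sup\Big\{\Big\|\sum_{i=1}^j(w_{l_i'}-w_{l_i})\Big\|\ \Big|\
j\le k,\ l_1<l_1'<\dots<l_j<l_j'\Big\},
\]
and $\alt(w):=\sup_k\alt_k(w)$.

Fix a free ultrafilter on $\NN$. In this subsection all limits over integer
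indices are taken along it. For a bounded function of the increasing $k$-tuples
$\bn=(n_1,\dots,n_k)$, write $\Lim_\bn$ for $\lim_{n_1}\cdots\lim_{n_k}$. We say
that $\bn$ and $\bm$ \emph{interlace} if $n_1<m_1<\dots<n_k<m_k$. Finally, put
$w(\bn):=\frac1k\sum_iw_{n_i}$. If $\bn$ and $\bm$ interlace, then
$\|w(\bn)-w(\bm)\|\le\alt_k(w)/k$.

\begin{lemma}\label{l:inter}
Let $W$ be a Banach space. Let $f$ be a bounded map from the increasing $k$-tuples
into $W^*$ such that $\|f(\bn)-f(\bm)\|\le\eta$ whenever $\bn$ and $\bm$
interlace. Let $w$ be a sequence in $RB_W$ with $\alt_k(w)\le a$. Then
\begin{align}
\Big|\lim_l\Lim_\bn\scal{w_l}{f(\bn)}-\Lim_\bn\lim_l\scal{w_l}{f(\bn)}\Big|
&\le a\eta,\label{e:i1}\\
\Big|\Lim_\bn\scal{w(\bn)}{f(\bn)}-\Lim_\bn\lim_l\scal{w_l}{f(\bn)}\Big|
&\le(a+R)\eta.\label{e:i2}
\end{align}
\end{lemma}
\begin{proof}
For $0\le i\le k$, let $\varphi_i$ be the iterated limit of $\scal{w_l}{f(\bn)}$
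with the variables in the order $n_1,\dots,n_i,l,n_{i+1},\dots,n_k$, listed from
outermost to innermost.

First take iterated limits in the order
$l_1,n_1,l_1',m_1,\dots,l_k,n_k,l_k',m_k$. Then
$\scal{w_{l_i'}-w_{l_i}}{f(\bn)}$ has limit $\varphi_i-\varphi_{i-1}$, whereas
$\scal{w_{l_i'}-w_{l_i}}{f(\bm)}$ has limit $\varphi_{i-1}-\varphi_{i-1}=0$.
For $0\le j<k$ we have
\[
\Big|\Big\langle\sum_{i=j+1}^k(w_{l_i'}-w_{l_i}),\ f(\bn)-f(\bm)\Big\rangle\Big|
\le a\eta .
\]
Hence $|\varphi_k-\varphi_j|\le a\eta$. The case $j=0$ is \eqref{e:i1}.

Next use the order $n_1,m_1,\dots,n_k,m_k$. Then $\scal{w_{n_i}}{f(\bm)}$ has
limit $\varphi_{i-1}$. It follows that
$|\Lim_\bn\scal{w_{n_i}}{f(\bn)}-\varphi_{i-1}|\le R\eta$. Combining this with the
first estimate and averaging over $i$ gives \eqref{e:i2}.
\end{proof}

\begin{definition}
An \emph{array} in $X$ is a bounded family $(y_{n,m})_{n<m}$ such that
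$\alt\big((y_{n,m})_{m>n}\big)$ and $\alt\big((y_{n,m})_{n<m}\big)$ are bounded
independently of the fixed index. Its \emph{limit} is the iterated weak$^*$ limit
$\lim_n\lim_my_{n,m}\in X^{**}$.
\end{definition}

\begin{proposition}\label{p:inter}
Let $T\colon X\to X^*$ be uniformly continuous on $RB_X$, with nondecreasing
modulus $\omega$.
\begin{enumerate}
\item\label{p1} If a sequence $w$ in $RB_X$ has weak$^*$ limit $x^{**}$ and
$\alt_k(w)\le a$, then
\[
\inf_{x\in RB_X}|\scal{x-x^{**}}{Tx}|\le(a+R)\,\omega(a/k).
\]
\item\label{p2} If $x^{**}$ is the limit of an array in $RB_X$, then
$\inf_{x\in RB_X}|\scal{x-x^{**}}{Tx}|=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $T$ is bounded on $RB_X$.

\ref{p1}: Apply \eqref{e:i2} to $f(\bn):=T(w(\bn))$.

\ref{p2}: Let $a$ bound the alternating sums of the array. Fix $k$ and put
$\eta:=\omega(a/k)$. Let $g_n$ be the weak$^*$ limit $\lim_my_{n,m}$. Then
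$\|g_n\|\le R$ and $\lim_ng_n=x^{**}$. Also $\alt(g)\le a$, by weak$^*$ lower
semicontinuity of the norm. For $n_k<m_1$ put
\[
x(\bn,\bm):=\frac1{k^2}\sum_{i,j}y_{n_i,m_j},\qquad
f(\bn,\bm):=Tx(\bn,\bm),\qquad
F(\bn):=\Lim_\bm f(\bn,\bm),
\]
where the last limit is a weak$^*$ limit in $X^{***}$. Replacing either tuple by
an interlacing one changes $x(\bn,\bm)$ by at most $a/k$. So Lemma~\ref{l:inter},
with $W=X^{**}$, applies both to $f(\bn,\cdot)$ and to $F$.

Apply \eqref{e:i2} to $f(\bn,\cdot)$ and the sequence $w_l:=\frac1k\sum_iy_{n_i,l}$,
whose limit is $g(\bn)$. This gives
\[
\big|\Lim_\bm\scal{x(\bn,\bm)}{f(\bn,\bm)}-\scal{g(\bn)}{F(\bn)}\big|\le(a+R)\eta .
\]
Apply \eqref{e:i2} to $F$ and the sequence $g$. This gives
\[
\big|\Lim_\bn\scal{g(\bn)}{F(\bn)}-\Lim_\bn\lim_l\scal{g_l}{F(\bn)}\big|\le(a+R)\eta .
\]
Apply \eqref{e:i1} to $f(\bn,\cdot)$ and $g$. As $f$ takes its values in $X^*$,
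this gives
\[
\big|\lim_l\scal{g_l}{F(\bn)}-\Lim_\bm\scal{x^{**}}{f(\bn,\bm)}\big|\le a\eta .
\]
The three estimates together show that
\[
\big|\Lim_\bn\Lim_\bm\scal{x(\bn,\bm)-x^{**}}{Tx(\bn,\bm)}\big|\le(3a+2R)\,\omega(a/k).
\]
Now let $k\to\infty$.
\end{proof}

In the next lemma and theorem, a $C^*$-algebra is regarded as a real Banach space.

\begin{lemma}\label{l:array}
Let $X$ be a $C^*$-algebra, or a Banach lattice with no complemented copy of
$\ell^1$. For each $x^{**}\in X^{**}$ and each sequence $(z_i^*)$ in $X^*$, there
is an array in $X$ whose limit agrees with $x^{**}$ on every $z_i^*$.
\end{lemma}
\begin{proof}
Two remarks will be used in both cases. First, a monotone sequence of positive
elements of $B_X$ has $\alt\le1$, because each alternating sum lies, up to sign,
between $0$ and a term of the sequence. So a family of positive elements of $B_X$
that is monotone in each index is an array. Second, a combination of such arrays
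with absolutely summable coefficients is an array, and its limit is the same
combination of their limits.

\emph{Lattices.} We may assume that $x^{**}\ge0$, $\|x^{**}\|\le1$ and
$\|z_i^*\|\le1$. Put $\sigma:=\sum_i2^{-i}|z_i^*|$. The point $x^{**}$ lies in the
weak$^*$ closure of the positive part of $B_X$. That set is convex, so $x^{**}$
also lies in its closure for the Mackey topology $\tau(X^{**},X^*)$. By
Fact~\ref{f:lat}, the interval $[-\sigma,\sigma]$ is weakly compact. Hence there
are positive $x_j\in B_X$ with
\[
\scal{|x_j-x^{**}|}{\sigma}=\sup_{|z^*|\le\sigma}\scal{x_j-x^{**}}{z^*}\le2^{-j}.
\]
Put $y_{n,m}:=x_n\wedge\dots\wedge x_m$. This family is monotone in each index, and
$|y_{n,m}-x^{**}|\le\sum_{j=n}^m|x_j-x^{**}|$. Therefore
$|\scal{y_{n,m}-x^{**}}{z_i^*}|\le2^{i+1-n}$, as required.

\emph{$C^*$-algebras.} Each element of the von Neumann algebra $X^{**}$ is a
combination of projections with absolutely summable complex coefficients. Each
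$z_i^*$ is the real part of a combination of four states. Let $\sigma$ be a convex
series, with strictly positive weights, of all these states. By the
Cauchy--Schwarz inequality, it suffices to find, for a projection $p\in X^{**}$,
a doubly monotone family of positive contractions whose limit $g$ satisfies
$\sigma\big((g-p)^2\big)=0$.

Put $\sigma_1(b):=\sigma(pbp)$ and $\sigma_0(b):=\sigma\big((1-p)b(1-p)\big)$.
These are normal positive functionals on $X^{**}$. By Kaplansky's density theorem,
there are positive contractions $x_j\in X$ with $\sigma_1(1-x_j)\le1/j$ and
$\sigma_0(x_j)\le2^{-j}/j$. Put
\[
y_{n,m}:=h\Big(\sum_{j=n}^mjx_j\Big),\qquad h(t):=\frac t{1+t}.
\]
Since $h$ is operator monotone and $h(0)=0$, these are positive contractions of
$X$, monotone in each index. From $h(t)\le t$ we get
$\sigma_0(y_{n,m})\le2^{1-n}$. Moreover,
\[
1-y_{n,m}\le(1+mx_m)^{-1}\le1-x_m+\frac1{m+1},
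\]
so that $\sigma_1(1-y_{n,m})\le2/m$. Thus $0\le g\le1$ and
$\sigma_0(g)=\sigma_1(1-g)=0$. Since $g^2\le g$ and $(1-g)^2\le1-g$, the seminorm
$b\mapsto\sigma(b^*b)^{1/2}$ vanishes at $g(1-p)$ and at $(1-g)p$. It therefore
vanishes at their difference $g-p$.
\end{proof}

\begin{theorem}[Uniformly continuous operators]\label{t:UC}
Let $X$ be a $C^*$-algebra, or a Banach lattice with no complemented copy of
$\ell^1$. Then every monotone $T\colon X\to X^*$ that is uniformly continuous on
bounded sets is of type (D).
\end{theorem}
\begin{proof}
Suppose not. After subtracting a constant from $T$, we have \eqref{e:notD} with
$x^*=0$. Choose separable closed $*$-subalgebras, respectively sublattices,
$Y_1\subseteq Y_2\subseteq\cdots$ of $X$ such that $Y_{n+1}$ contains a sequence
from $\|x^{**}\|B_X$ converging to $x^{**}$ pointwise on $T(Y_n)$. This is
possible by Goldstine's theorem, since $T(Y_n)$ is separable.

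Let $Y$ be the closure of $\bigcup_nY_n$. A diagonal choice gives a bounded
sequence in $Y$ that converges to $x^{**}$ pointwise on $T(Y)$. Let
$y^{**}\in Y^{**}$ be a weak$^*$ cluster point of it, and put $T_Yy:=(Ty)|_Y$. Then
\begin{equation}\label{e:Y}
\scal{y-y^{**}}{T_Yy}\ge\varepsilon,\qquad\forall y\in Y.
\end{equation}
The space $Y$ satisfies the hypothesis of Lemma~\ref{l:array}; in the lattice case
this follows from Fact~\ref{f:lat}. Since $T_Y(Y)$ is separable, some array in $Y$
has a limit that agrees with $y^{**}$ on $T_Y(Y)$. Now
Proposition~\ref{p:inter}\ref{p2} contradicts \eqref{e:Y}.
\end{proof}

\subsection{The continuous case}

Uniformity is indispensable in the preceding results. Given a bounded sequence
$(x_n^*)$ in $X^*$, put $M_0:=0$ and
\begin{equation}\label{e:run}
M_n(x):=\max\{0,\scal{x}{x_1^*},\dots,\scal{x}{x_n^*}\},\qquad
Tx:=\sum_{n\ge1}\big(M_n(x)-M_{n-1}(x)\big)x_n^* .
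\end{equation}

\begin{proposition}\label{p:run}
The operator $T$ in \eqref{e:run} is everywhere defined, positively homogeneous,
bounded on bounded sets, continuous and monotone. If $(x_n^*)$ has a weak$^*$
cluster point outside its closed linear span, then $T$ is not of type (D).
\end{proposition}
\begin{proof}
The coefficients in \eqref{e:run} are nonnegative, continuous and positively
homogeneous. Their sum is the Lipschitz function $M(x):=\sup_nM_n(x)$. For
nonnegative sequences, coordinatewise convergence and convergence of the sums
imply convergence in $\ell^1$. This proves all the stated properties except
monotonicity and the last one.

If $M_n(x)>M_{n-1}(x)$, then $\scal{x}{x_n^*}=M_n(x)$. On the other hand,
$\scal{y}{x_n^*}\le M_n(y)$ always. With $D_n:=M_n(x)-M_n(y)$, it follows that
\begin{equation}\label{e:mono}
\scal{x-y}{Tx-Ty}\ge\sum_n(D_n-D_{n-1})D_n\ge\tfrac12\big(M(x)-M(y)\big)^2 .
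\end{equation}
So $T$ is monotone.

Let $x^*$ be a cluster point as in the statement. Choose $x^{**}$ that vanishes on
every $x_n^*$ and has $\scal{x^{**}}{x^*}=1$. Then $\scal{x^{**}}{Tx}=0$ and
$\scal{x}{x^*}\le M(x)$. By \eqref{e:mono} with $y=0$,
\[
\scal{x-x^{**}}{Tx-x^*}\ge\tfrac12M(x)^2-M(x)+1\ge\tfrac12 .
\]
This is \eqref{e:notD}.
\end{proof}

\begin{theorem}[Continuous operators]\label{t:cont}
Every continuous monotone $T\colon X\to X^*$ is of type (D) if and only if $X$ is
reflexive.
\end{theorem}
\begin{proof}
On a reflexive space every maximally monotone operator is of type (D). If $X$ is
not reflexive, take the sequences of Fact~\ref{f:James}\ref{J1} and put
$x_n^*:=u_1^*-u_n^*$. Let $x^*$ and $x^{**}$ be weak$^*$ cluster points of
$(x_n^*)$ and $(u_m)$. Then $\scal{x^{**}}{x_n^*}=0$ for all $n$. Also
$\scal{u_m}{x^*}=1$ for all $m$, so $\scal{x^{**}}{x^*}=1$. Thus
Proposition~\ref{p:run} applies.
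\end{proof}

\begin{remark}
In particular, each non-reflexive space carries an operator that is not of
type (D), as was expected in \cite{BBWY}. What matters for us is that the operator
is continuous and everywhere defined, and that its modulus of continuity can be
estimated; see Example~\ref{x:J}.
\end{remark}

\section{Examples and applications}\label{s:app}

\subsection{Applications to classical spaces}

We first extend the description of the continuous linear case in
\cite[Remark~4.3]{BBWY} to nonlinear operators.

\begin{corollary}[Banach lattices]\label{c:lat}
For a Banach lattice $X$, the following are equivalent.
\begin{enumerate}
\item\label{B1} $X$ has no complemented copy of $\ell^1$.
\item\label{B2} Every monotone $T\colon X\to X^*$ that is uniformly continuous on
bounded sets is of type (D).
\item\label{B3} Every continuous linear monotone operator from $X$ to $X^*$ is of
type (D).
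\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{t:UC} gives \ref{B1}$\Rightarrow$\ref{B2}, and
\ref{B2}$\Rightarrow$\ref{B3} is clear. Gossez's skew operator
$G\colon\ell^1\to\ell^\infty$, given by $(Gx)_n=\sum_{i>n}x_i-\sum_{i<n}x_i$, is
not weakly compact. If $Q$ is a continuous linear map of $X$ onto $\ell^1$, then
the skew operator $Q^*GQ$ is not weakly compact either. By Fact~\ref{f:BB} and
Lemma~\ref{l:wc}, this proves \ref{B3}$\Rightarrow$\ref{B1}.
\end{proof}

\begin{example}
Theorem~\ref{t:UC} covers $c_0$, all spaces $C(K)$ and $L^\infty(\mu)$, and the
algebras of compact and of bounded operators on a Hilbert space. By
Fact~\ref{f:Pis}, Theorem~\ref{t:Lip} also covers every space with the
approximation property whose dual has cotype $2$. The James space is one of these.
\end{example}

Gossez \cite{Gossez72} showed that on $\ell^1$, adding a multiple of the duality
map to a continuous linear monotone operator can produce a range that is not
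dense. This cannot happen for the operators above.

\begin{corollary}[Ranges]
Let $T\colon X\to X^*$ be monotone. Suppose either that $X$ is a conjugate
monotone space and $T$ is Lipschitz on bounded sets, or that $X$ and $T$ are as in
Theorem~\ref{t:UC}. Let $f$ be proper, lower semicontinuous and convex, with
$f(x)/\|x\|\to+\infty$ as $\|x\|\to\infty$. Then $T+\partial f$ is maximally
monotone of type (D), and its range is dense in $X^*$.
\end{corollary}
\begin{proof}
After a translation, $f(0)<+\infty$. For $x^*\in\partial f(x)$ we then have
$\scal{x}{Tx+x^*}\ge\scal{x}{T0}+f(x)-f(0)$. So $T+\partial f$ is coercive.
Combine Theorem~\ref{t:Lip} or Theorem~\ref{t:UC} with Fact~\ref{f:sum}.
\end{proof}

\subsection{Applications to minimax theory}

\begin{theorem}[Minimax without compactness]\label{t:mm}
For Banach spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item\label{M1} Every continuous linear operator from $X$ to $Y^*$ is weakly compact.
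\item\label{M2} Let $\Psi\colon X\times Y\to\RR$ be convex in $x$, concave in $y$
and Fr\'echet differentiable, with derivative Lipschitz on bounded sets. Then for
all nonempty bounded convex sets $C\subseteq X$ and $D\subseteq Y$,
\[
\inf_{x\in C}\sup_{y\in D}\Psi(x,y)=\sup_{y\in D}\inf_{x\in C}\Psi(x,y).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{M1}$\Rightarrow$\ref{M2}: As $\Psi$ is Lipschitz on bounded sets, we may
assume that $C$ and $D$ are closed. The map $T:=(\nabla_x\Psi,-\nabla_y\Psi)$ is
monotone on $X\times Y$. The subspaces $X\times\{0\}$ and $\{0\}\times Y$ are
conservative for it.

Let $A$ be given by Theorem~\ref{t:lin} for $T$ and $C\times D$, and view it as a
$2\times2$ block operator. The diagonal blocks are monotone and symmetric, hence
weakly compact by Lemma~\ref{l:wc}\ref{wc2}. The block from $X$ to $Y^*$ is weakly
compact by \ref{M1}. The block from $Y$ to $X^*$ is a restriction of the adjoint
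of an operator from $X$ to $Y^*$, so it is weakly compact by Gantmacher's theorem.
Thus $A^*$ is monotone, and \eqref{e:lin} gives $\gap(T,C\times D)=0$.

Given $\varepsilon>0$, there is therefore $(x,y)\in C\times D$ such that, for all
$(u,v)\in C\times D$,
\[
\Psi(x,v)-\Psi(u,y)\le\scal{x-u}{\nabla_x\Psi(x,y)}-\scal{y-v}{\nabla_y\Psi(x,y)}
\le\varepsilon .
\]
The minimax equality follows.

\ref{M2}$\Rightarrow$\ref{M1}: This direction is classical. Suppose that $S$ is not
weakly compact, and put $\Psi(x,y):=\scal{y}{Sx}$. By Fact~\ref{f:James}\ref{J2},
after replacing $S$ by $-S$ if necessary, there are bounded sequences and numbers
$a>b$ with $\lim_m\Psi(x_n,y_m)\ge a$ for all $n$ and $\lim_n\Psi(x_n,y_m)\le b$
for all $m$. The equality then fails for $C=\conv\{x_n\}$ and $D=\conv\{y_m\}$.
\end{proof}

Condition \ref{M1} holds, for instance, when $X=Y=L^\infty[0,1]$, when
$X=Y=C[0,1]$, and when $X=Y=\J$.

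\subsection{Applications to James spaces}

These spaces show that Theorem~\ref{t:Lip} is sharp. They also show that
Theorem~\ref{t:UC} does not extend to all conjugate monotone spaces.

\begin{example}[$\J_p$]\label{x:J}
Let $2\le p<\infty$. Then the following hold.
\begin{enumerate}
\item\label{X1} There is a monotone $T\colon\J_p\to\J_p^*$, not of type (D), whose
modulus of continuity on each ball is $O\big(t^{1/(p-1)}\log(1/t)\big)$ as
$t\downarrow0$.
\item\label{X2} For $p>2$, every monotone $T\colon\J_p\to\J_p^*$ whose modulus of
continuity on each ball is $o\big(t^{1/(p-1)}\big)$ is of type (D).
\item\label{X3} On $\J$, every monotone operator that is Lipschitz on bounded sets
is of type (D), but the operator in \ref{X1} has modulus $O(t\log(1/t))$.
\end{enumerate}
\end{example}
\begin{proof}
Let $s_m$ be the sequence that begins with $m$ ones and is zero afterwards. Recall
that $(s_m)$ converges weak$^*$ to $e:=(1,1,\dots)$, and that
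$\J_p^{**}=\J_p\oplus\RR e$.

\ref{X1}: Define $T$ by \eqref{e:run} with $\scal{x}{x_n^*}:=x_1-x_n$. These
functionals converge weak$^*$ to $x\mapsto x_1$. The point $e$ vanishes on each of
them and equals $1$ on their limit. So $T$ is not of type (D), by
Proposition~\ref{p:run}.

Let $\|x\|,\|y\|\le R$ with $R\ge1$, and put $t:=\|x-y\|$. For $n\ge1$ put
$D_n:=M_n(x)-M_n(y)$ and $u_n:=\scal{x-y}{x_n^*}$. Clearly $V_1(D)\le2R$. We claim
that $V_p(D)\le V_p(u)=t$. (This is the Lipschitz property of the Skorokhod map in
$p$-variation; compare \cite{FS}.)

We have $D_1=u_1=0$. If $D_n>D_{n-1}$, then $M_n(x)=\scal{x}{x_n^*}$, and so
$D_n\le u_n$. Likewise, $D_n<D_{n-1}$ implies $D_n\ge u_n$. To estimate $V_p(D)$,
it suffices to consider indices $n_0<\dots<n_k$ along which the increments of $D$
are nonzero and alternate in sign. At a peak $n_i$, let $n_i'\le n_i$ be the least
index such that $D$ is nonincreasing on $[n_i',n_i]$. Then
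$u_{n_i'}\ge D_{n_i'}\ge D_{n_i}$, and $n_i'>n_{i-1}$ if $i\ge1$. Treat the troughs
symmetrically. The indices $n_i'$ increase, and
$|u_{n_i'}-u_{n_{i-1}'}|\ge|D_{n_i}-D_{n_{i-1}}|$. This proves the claim.

For small $t>0$ put
\[
\theta:=\frac1{p-1}-\frac1{\log(1/t)}\in\left]0,1\right[,\qquad
\frac1q:=\frac\theta p+1-\theta .
\]
By H\"older's inequality, $V_q(D)\le t^\theta(2R)^{1-\theta}\le6R\,t^{1/(p-1)}$.
The number $s:=1/p+1/q$ satisfies $s-1=(p-1)/\big(p\log(1/t)\big)$, so
$\zeta(s)\le1+2\log(1/t)$. For $z\in\J_p$ we have
$\scal{z}{Tx-Ty}=-\sum_{n\ge2}(z_n-z_1)(D_n-D_{n-1})$. Fact~\ref{f:Young} now gives
\[
\|Tx-Ty\|\le12R\big(1+\log(1/t)\big)\,t^{1/(p-1)} .
\]

\ref{X2}: Let $x^{**}=y+ce$ with $y\in\J_p$, and let $x^*\in\J_p^*$. If $c=0$, then
\eqref{e:notD} fails at $x=y$. Otherwise put $w_m:=y+cs_m$. An alternating sum of
$(s_m)$ with $j$ pairs is the indicator function of $j$ disjoint intervals. Hence
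$\alt_k(w)\le a_k:=|c|(2k)^{1/p}$. The numbers $t_k:=a_k/k$ tend to $0$, and $a_k$
is a constant multiple of $t_k^{-1/(p-1)}$. So $(a_k+R)\omega(t_k)\to0$, and
Proposition~\ref{p:inter}\ref{p1}, applied to $T-x^*$, rules out \eqref{e:notD}.

\ref{X3}: The space $\J$ has a Schauder basis. Combine Fact~\ref{f:Pis},
Theorem~\ref{t:Lip} and \ref{X1}.
\end{proof}

\section{Conclusion}

Although every non-reflexive space carries a continuous monotone operator that is
not of type (D), Lipschitz monotone operators behave no worse in this respect than
linear ones. The table summarizes our results for monotone maps $T\colon X\to X^*$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{5.3cm}|p{9.2cm}|}
\hline
Regularity of $T$ & Spaces on which every such $T$ is of type (D)\\ \hline
continuous and linear & exactly the conjugate monotone spaces \cite{BB}\\ \hline
Lipschitz on bounded sets & exactly the conjugate monotone spaces
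(Theorem~\ref{t:Lip})\\ \hline
uniformly continuous on bounded sets & all $C^*$-algebras; among lattices, exactly
those with no complemented $\ell^1$; not $\J$ (Theorem~\ref{t:UC},
Corollary~\ref{c:lat}, Example~\ref{x:J})\\ \hline
continuous & exactly the reflexive spaces (Theorem~\ref{t:cont})\\ \hline
\end{tabular}
\end{center}

The third row is the only one that is not a characterization among all Banach
spaces. We leave three questions open.
\begin{enumerate}
\item Which Banach spaces satisfy the conclusion of Theorem~\ref{t:UC}? Is
Pe{\l}czy\'nski's property (V) sufficient?
\item Let $X$ be a conjugate monotone space, and let $T\colon X\to X^*$ be monotone
and Lipschitz on bounded sets. Does $T$ map bounded sets to relatively weakly
compact sets?
\item Can the logarithm in Example~\ref{x:J}\ref{X3} be replaced by any function
that tends to infinity as $t\downarrow0$?
\end{enumerate}

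\end{document}
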